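\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{maintheorem}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\sph}{\mathrm{S}^{n-1}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\vol}{vol}

\title{The structure of continuous valuations\\ and local functionals on H\"older spaces}
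\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every continuous local functional on a H\"older space of non-integer order $s$, in particular every continuous valuation, has a distributional Euler--Lagrange operator, which is a polynomial of sharply bounded weight in the derivatives of order larger than $s$. Neither differentiability nor invariance is assumed. It follows that functionals with a transitive group of symmetries are integrals of smooth Lagrangians and form a finite-dimensional space. We use this to classify all continuous, dually translation invariant valuations on H\"older functions on the sphere, and to prove Hadwiger theorems with sharp exponents for non-convex domains in space forms and for pseudo-Riemannian metrics.
\end{abstract}

\section{Introduction}

A real-valued map $\mu$ on a family of sets is a \emph{valuation} if
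\[
\mu(A\cup B)+\mu(A\cap B)=\mu(A)+\mu(B)
\]
whenever all four sets belong to the family. On convex bodies in $\R^n$, this identity and continuity have strong consequences. Continuous, translation invariant valuations split into homogeneous parts of degrees $0,\dots,n$ (McMullen \cite{McMullen}). Those that are also rotation invariant are combinations of the intrinsic volumes (Hadwiger \cite{Hadwiger}). The space remains finite-dimensional if $\SO(n)$ is replaced by any compact subgroup that is transitive on the sphere (Alesker \cite{Alesker00}).

For a space of functions one replaces union and intersection by the pointwise maximum $\vee$ and minimum $\wedge$. A valuation on functions on $\sph$ is \emph{dually translation invariant} if its value does not change when a linear function is added. Lipschitz functions, with uniform convergence combined with bounded almost everywhere convergence of the gradients, were studied by Colesanti, Pagnini, Tradacete and Villanueva \cite{CPTV1,CPTV2}. Here most degrees disappear.

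\begin{theorem}[Colesanti--Knoerr--Pagnini \cite{CKP}]\label{thm:CKP}
A continuous, dually translation invariant valuation on $\mathrm{Lip}(\sph)$ is a sum of homogeneous valuations of degree at most $2$.
\end{theorem}

The same article describes dense subspaces in degrees $1$ and $2$. Its proofs pass to convex bodies and use Alesker's Irreducibility Theorem \cite{Alesker01}. One would like to know what determines the number $2$, what a valuation looks like when neither smoothness nor invariance is assumed, and whether theorems of Hadwiger type need convexity at all. We answer these questions on the scale of H\"older spaces, for sections of arbitrary vector bundles.\\

Let $V$ be a real vector bundle over a closed manifold $M$ of dimension $d\ge1$, and let $Y\subset V$ be an open set with non-empty convex fibers. Throughout, $s>0$ is not an integer and $m=\lfloor s\rfloor$. We denote by $c^s(V)$ the closure of the smooth sections in the H\"older space $C^s=C^{m,s-m}$, and by $c^s(Y)$ the open subset of sections with values in $Y$. A map $F:c^s(Y)\to\R$ is \emph{local} if
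\begin{equation}\label{eq:local}
F(u+v+w)+F(u)=F(u+v)+F(u+w)\quad\text{whenever }\supp v\cap\supp w=\emptyset
\end{equation}
and all terms are defined. For real-valued functions, the continuous local functionals are exactly the continuous valuations (Lemma \ref{lem:valuation}). The question of the general form of local functionals goes back to Gelfand and Vilenkin \cite{GV}, see also \cite{Rao}.

We call $F$ \emph{Lagrangian} if on smooth sections it is the integral of a density that depends smoothly on a finite jet of $u$. Its first variation is then $\int_M\langle E(j^ru),\dot u\rangle$, where the Euler--Lagrange operator $E$ is a smooth function on a jet space $J^rY$. In local coordinates, a jet has components $z_\beta$, which stand for $\partial^\beta u$. The \emph{excess} of a monomial $z_{\beta_1}\cdots z_{\beta_j}$ with all $|\beta_i|>s$ is
\[
(|\beta_1|-s)+\dots+(|\beta_j|-s).
\]
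A function or distribution on $J^rY$ is \emph{$s$-subcritical} if it is locally a sum of monomials of excess less than $s$, with functions or distributions on $J^mY$ as coefficients. This does not depend on the choice of chart and trivialization.

A continuous functional need not have a first variation. Nevertheless it makes sense to ask whether it has an Euler--Lagrange operator which is a distribution on $J^rY$, see Definition \ref{def:EL}. Our main result is that it always does.

\begin{maintheorem}\label{main:structure}
Let $r>2s$ be an integer.
\begin{enumerate}
\item Every continuous local functional $F$ on $c^s(Y)$ has a unique Euler--Lagrange distribution $E(F)$ on $J^rY$. It is $s$-subcritical and determines $F$ up to an additive constant.
\item A Lagrangian functional on smooth sections extends continuously to $c^s(Y)$ if and only if its Euler--Lagrange operator is $s$-subcritical.
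\item If $Y=V$, these extensions are dense among all continuous local functionals, with respect to uniform convergence on compact sets.
\end{enumerate}
\end{maintheorem}

By restriction, the first part applies to continuous valuations on any function space that contains some $c^s$ with continuous inclusion, such as Lebesgue, Sobolev and Lipschitz spaces. It yields a general counterpart of Alesker's finiteness theorem.

\begin{maintheorem}\label{main:invariant}
Consider a set of vector fields on $Y$ which project to $M$ and whose prolongations span every tangent space of $J^mY$. Every continuous local functional on $c^s(Y)$ that is invariant under their local flows is Lagrangian, and these functionals form a finite-dimensional space.
\end{maintheorem}

We work out three cases. For the first, let $\Val(c^s(\sph))$ be the space of continuous, dually translation invariant valuations on $c^s(\sph)$, and let $\Val_k(c^s(\sph))$ be its $k$-homogeneous part. Put $Q_f=\nabla^2f+f\,\mathrm{Id}$, and let $\sigma_j$ be the $j$th elementary symmetric function of the eigenvalues. We call a distributional section $R=(R^{a_1b_1\dots a_jb_j})$ of $\Sym^j(\Sym^2T\sph)$ \emph{balanced} if
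\begin{itemize}
\item for $j=0$, it annihilates linear functions;
\item for $j\ge1$, its divergence $\nabla_{a_1}R^{a_1b_1\dots a_jb_j}$ vanishes;
\item for $j\ge2$, in addition, its symmetrization in $b_1,a_2,b_2$ vanishes.
\end{itemize}

\begin{maintheorem}\label{main:sphere}
Let $n\ge2$ and $0<s<2$, $s\ne1$. Then
\[
\Val(c^s(\sph))=\bigoplus_{0\le k\le n,\ k<\frac2{2-s}}\Val_k(c^s(\sph)).
\]
Let $k\ge1$ be one of these degrees and $\theta=2-k(2-s)$. The formula
\begin{equation}\label{eq:muR}
\mu(f)=\big\langle R,\,f\,Q_f^{\otimes(k-1)}\big\rangle,\qquad f\in C^\infty(\sph),
\end{equation}
defines a bijection between $\Val_k(c^s(\sph))$ and the balanced tensors $R$ in the Besov space $B^{-\theta}_{1,1}$. The $\SO(n)$-invariant elements are the multiples of $\int f\sigma_{k-1}(Q_f)$, which extends a positive multiple of the $k$th intrinsic volume.
\end{maintheorem}

Thus degree $3$ appears exactly for $s>4/3$. Since smooth functions are dense in $\mathrm{Lip}(\sph)$ for the convergence described above, any $s\in(1,4/3)$ gives back Theorem \ref{thm:CKP}.

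Next, let $\M$ be the simply connected space form of dimension $n\ge2$ and curvature $\kappa$. Let $\D$ be the family of compact domains with smooth boundary in $\M$, including $\emptyset$, and let $\D^s$ be the family of those with boundary of class $c^s$, $1<s<2$ (see Section \ref{sec:domains}). By a valuation on $\D^s$ we mean a map with $\mu(\emptyset)=0$ whose restriction to $\D$ is a valuation. We normalize the quermassintegrals so that $W_0$ is the volume, $W_1$ is the boundary area, and
\[
(j+1)W_{j+1}(A)=\int_{\partial A}\sigma_j(\mathrm{II})+\kappa(n-j)W_{j-1}(A),\qquad 1\le j\le n-2,
\]
where $\mathrm{II}$ is the second fundamental form.

\begin{maintheorem}\label{main:domains}
Let $1<s<2$. The continuous valuations on $\D^s$ that are invariant under orientation preserving isometries have as a basis the Euler characteristic and the extensions of those $W_j$, $0\le j\le n-1$, for which $s>\frac{2j}{j+1}$.
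\end{maintheorem}

For example, the total mean curvature in $\R^3$ extends continuously to $\D^{1+\alpha}$ if and only if $\alpha>1/3$.

Finally, let $M$ be connected with $d\ge2$, and let $\mathcal M$ be a connected component of the space of pseudo-Riemannian metrics of class $c^s$ on $M$. For smooth metrics consider the Lipschitz--Killing, or Lovelock, functionals
\[
\mathcal L_j(g)=\int_M\delta^{a_1\dots a_{2j}}_{b_1\dots b_{2j}}\,\Rm_{a_1a_2}{}^{b_1b_2}\cdots\Rm_{a_{2j-1}a_{2j}}{}^{b_{2j-1}b_{2j}}\,d\vol_g,
\]
where $\delta$ is the generalized Kronecker symbol.

\begin{maintheorem}\label{main:metrics}
Let $0<s<2$, $s\ne1$, and assume $s<3/2$ if $d$ is odd. A map $\mathcal M\to\R$ is continuous, local and invariant under the flows of all vector fields on $M$ if and only if it is a constant plus a linear combination of the extensions of those $\mathcal L_j$, $0\le 2j<d$, for which $s>\frac{2j}{j+1}$.
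\end{maintheorem}

For $1<s<4/3$ this characterizes the Einstein--Hilbert action with cosmological term, in every dimension and signature, by locality, covariance and continuity. The condition for odd $d$ cannot be dropped, see Remark \ref{rem:CS}.\\

Let us describe the closest earlier work. Brouder, Dang, Laurent-Gengoux and Rejzner \cite{BDLR} represent a local functional by a Lagrangian, assuming that the functional and its gradient are smooth. Knoerr \cite{KnoerrLocal} treats measure-valued local functionals on convex functions under a polynomiality assumption. H\"older thresholds are known for particular functionals: the integrals of Young and Z\"ust \cite{Young,Zust}, the Jacobian \cite{BN}, and the Hessian determinant and $k$-Hessians \cite{BJ,TC}, where the exponent $2-2/k$ of Theorem \ref{main:sphere} already occurs. Hadwiger's theorem for convex sets in spherical and hyperbolic space was proved recently \cite{KnoerrSphere,WW,KnoerrHyp}. Those proofs evaluate a valuation on polytopes, which are not available in Theorem \ref{main:domains}. Theorem \ref{main:metrics} extends Lovelock's theorem \cite{Lovelock,NN}, where a smooth second order field equation is part of the hypothesis.

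We now outline the proof of Theorem \ref{main:structure}. Following an idea of Gross \cite{Gross} from infinite-dimensional analysis, we average $F$ over a random perturbation, which makes it differentiable in all smooth directions. We then add a second perturbation, a lacunary series that barely lies in $c^s$; deterministic series of this kind appear in the counterexamples of \cite{BN,BJ}. Bessel's inequality shows that the $k$th derivative of the averaged functional is a differential expression of order less than $ks$, and this amounts to subcriticality. The averaging is finally removed with a telescoping identity modeled on Rychkov's reproducing formula \cite{Rychkov}.

\section{Notations and background}

\subsection{Notations}

We write $\|\cdot\|_{C^i}$ for the usual norms of integer order and $\|\cdot\|_\theta$, $\theta>0$, for the H\"older--Zygmund norm, which is equivalent to the H\"older norm if $\theta\notin\Z$. Constants $C$ may change from line to line, and $\Ex$ denotes expectation. Distributions are understood as generalized sections, so that they include the smooth sections. We fix an integer $r>2s$ and a finite-dimensional space $H$ of smooth sections of $V$ whose $r$-jets span $J^rV$ at every point of $M$.

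\subsection{Some results on H\"older spaces and distributions}

We refer to \cite{Triebel} for function spaces. Let $S_l$, $l\ge0$, be smoothing operators at scale $2^{-l}$, built from a partition of unity and a mollifier with sufficiently many vanishing moments. Put $S_{-1}=0$ and $\Delta_l=S_l-S_{l-1}$. If $u$ is smooth, then $S_lu\to u$ in $C^\infty$. The following estimates are standard.

\begin{lemma}\label{lem:LP}
Let $0<\theta\le s$.
\begin{enumerate}
\item $\|\Delta_lu\|_{C^i}\le C_i2^{l(i-\theta)}\|u\|_\theta$ for all $i\ge0$. Hence $\|S_lu\|_{C^i}\le C_i2^{l\max(i-s,0)}\|u\|_s$.
\item If $\|g_l\|_{C^i}\le\gamma\,2^{l(i-\theta)}$ for all $l$ and $0\le i\le\theta+1$, then every finite sum $\sum_lg_l$ satisfies $\|\sum_lg_l\|_\theta\le C\gamma$.
\end{enumerate}
\end{lemma}

A distribution $R$ belongs to $B^{-\theta}_{1,1}$ if and only if $|\langle R,g\rangle|\le C\|g\|_\theta$ for all smooth $g$, see \cite[Section 2.11.2]{Triebel}. The reader may take this as the definition.

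For distributions we refer to \cite{Hormander}. If $\psi$ is a submersion, the pull-back of a distribution $E$ is defined by $\langle E\circ\psi,g\rangle=\langle E,\psi_*g\rangle$. The test density $\psi_*g$ depends continuously on $(\psi,g)$ in the $C^\infty$-topology, provided that $g$ is supported in a fixed compact set on which $\psi$ is a submersion. It also depends smoothly on parameters. This gives the next lemma.

\begin{lemma}\label{lem:average}
Let $h_t$ be a smooth family of local automorphisms of a vector bundle such that $t\mapsto h_t(z)$ is a submersion for every point $z$ of the base. For every distributional section $E$ and every test function $\rho$, the section $\int\rho(t)h_t^*E\,dt$ is smooth where it is defined.
\end{lemma}

We also use that a compactly supported distribution of order $N$ annihilates every smooth function whose derivatives up to order $N$ vanish on its support \cite[Theorem 2.3.3]{Hormander}, as well as the following result.

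\begin{theorem}[Peetre \cite{Peetre}]\label{thm:Peetre}
A linear map between spaces of smooth sections over a closed manifold that does not increase supports is a differential operator with smooth coefficients.
\end{theorem}

\section{Local functionals on H\"older spaces}

\subsection{Relation to valuations}

\begin{lemma}\label{lem:valuation}
Let $Y=M\times I$ with an open interval $I$. A continuous map $F:c^s(Y)\to\R$ is local if and only if it is a valuation.
\end{lemma}

\begin{proof}
Let $F$ be a valuation and let $u,v,w$ be as in \eqref{eq:local}. Choose a constant $c\in I$ larger than $u$, $u+v$ and $u+w$. Let $0\le\chi_1,\chi_2\le1$ be smooth functions with disjoint supports, equal to $1$ on $\supp v$ and $\supp w$, respectively. Put $v'=\chi_1(c-u)$ and $w'=\chi_2(c-u)$. For $a\in\{0,v\}$ and $b\in\{0,w\}$ we have $a\le v'$ and $b\le w'$, so the valuation property gives
\[
F(u+a+b)=F(u+v'+b)+F(u+a+w')-F(u+v'+w').
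\]
The right-hand side is a function of $a$ plus a function of $b$, which proves \eqref{eq:local}.

Conversely, let $F$ be local and $f,h,f\wedge h\in c^s(Y)$. Put $u=f\wedge h$, $v=f-u$ and $w=h-u$. Then $f\vee h=u+v+w$ and $vw=0$, so the derivatives of $v$ up to order $m$ vanish on $\supp w$. Since $v\in c^s$, the H\"older quotients of its $m$th derivatives at distances at most $3\varepsilon$ are $o(1)$ as $\varepsilon\to0$. Hence $|D^iv|=o(\varepsilon^{s-i})$ for $i\le m$ on the $3\varepsilon$-neighborhood of $\supp w$. Let $0\le\chi_\varepsilon\le1$ equal $1$ on the $\varepsilon$-neighborhood and $0$ outside the $2\varepsilon$-neighborhood, with $|D^i\chi_\varepsilon|\le C\varepsilon^{-i}$. Leibniz' rule gives $\|\chi_\varepsilon v\|_s\to0$. Now apply \eqref{eq:local} to $(1-\chi_\varepsilon)v$ and $w$, and let $\varepsilon\to0$.
\end{proof}

Note that a continuous functional is local as soon as \eqref{eq:local} holds for smooth sections, because mollification at small scales keeps disjoint supports disjoint.

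\subsection{The Euler--Lagrange distribution}

A \emph{variation} is a smooth family $u_t^\varepsilon$ of smooth sections of $Y$, where $\varepsilon$ is near $0$ and $t$ ranges over an open subset $T$ of a Euclidean space. We write $u_t=u_t^0$ and $\dot u_t=\partial_\varepsilon|_0u_t^\varepsilon$. The variation is \emph{admissible} if there is a closed set $Z\subset T\times M$ such that $u_t^\varepsilon(x)=u_t(x)$ for $(t,x)\notin Z$, and such that the map $(t,x)\mapsto j^ru_t(x)$ is a submersion at the points of $Z$. If this map sends $Z$ into an open set $\Omega\subset J^rY$, we say that the variation \emph{lies in} $\Omega$.

\begin{definition}\label{def:EL}
Let $E$ be a distribution on $J^rY$ with values in the pull-back of $V^*\otimes|\Lambda^dT^*M|$. It is an Euler--Lagrange distribution of $F$ if
\begin{equation}\label{eq:EL}
\frac d{d\varepsilon}\Big|_0\int_T\rho(t)F(u_t^\varepsilon)\,dt=\int_T\int_M\rho(t)\,\langle E(j^ru_t),\dot u_t\rangle\,dt
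\end{equation}
for all admissible variations and all $\rho\in C_c^\infty(T)$.
\end{definition}

The right-hand side is the pull-back of $E$ under a submersion, applied to $\rho\,\dot u$. Being a submersion on a compact set is an open condition, so \eqref{eq:EL} also holds at small $\varepsilon\ne0$ and can be integrated in $\varepsilon$. The definition is invariant under fiber preserving diffeomorphisms. An Euler--Lagrange operator of order at most $r$ clearly satisfies it.

\begin{lemma}\label{lem:sheaf}
Let $F:c^s(Y)\to\R$ be continuous.
\begin{enumerate}
\item If $(t,x)\mapsto j^ru_t(x)$ is a submersion at $(t_0,x_0)$, then $E$ is determined near $j^ru_{t_0}(x_0)$ by \eqref{eq:EL} for the variations of this family that are supported near $(t_0,x_0)$. In particular $E$ is unique.
\item Suppose that $J^rY$ is covered by open sets $\Omega$, each carrying a distribution that satisfies \eqref{eq:EL} for the variations lying in $\Omega$. Then these distributions glue to an Euler--Lagrange distribution of $F$.
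\item If $F$ has a smooth Euler--Lagrange distribution $E$, then $F$ is Lagrangian with Euler--Lagrange operator $E$. If $E=0$, then $F$ is constant.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim holds because $\rho\,\dot u$ can be any test section supported near $(t_0,x_0)$. Every jet is attained by a smooth section $u$ of $Y$, and $(w,x)\mapsto j^r(u+w)(x)$, $w\in H$, is a submersion. This gives uniqueness.

In the second claim, the distributions agree on overlaps by the first. Fix an admissible variation and $\rho$. Choose test functions $\chi_1,\dots,\chi_q$ on $T\times M$ with sum $1$ on $Z\cap(\supp\rho\times M)$, such that on each $\supp\chi_a$ the jet map is a submersion into one of the sets $\Omega$. For $t\in\supp\rho$ we pass from $u_t$ to $u_t^\varepsilon$ by adding the sections $\chi_a(u^\varepsilon-u)$ one at a time. For small $\varepsilon$, each of these $q$ segments consists of variations lying in one $\Omega$, so we may integrate \eqref{eq:EL} along it. Dividing by $\varepsilon$ and letting $\varepsilon\to0$ gives \eqref{eq:EL}, by the continuity of the pull-back.

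For the third claim, let $u$ and $u+v$ be smooth sections of $Y$, and let $\rho\in C_c^\infty(H)$ be supported near $0$. Then
\begin{equation}\label{eq:integrated}
\int_H\rho(w)\big[F(u+v+w)-F(u+w)\big]dw=\int_0^1\!\int_H\int_M\rho(w)\langle E(j^r(u+\tau v+w)),v\rangle\,dw\,d\tau.
\end{equation}
If $E$ is smooth, we let $\rho$ tend to the Dirac mass. For fixed $u$, the resulting formula expresses $F(u+v)$ as a Lagrangian functional with first variation $E$. The last statement follows from the density of smooth sections.
\end{proof}

\section{Proof of Theorems \ref{main:structure} and \ref{main:invariant}}

We first work on the torus $\T=(\R/2\pi\Z)^d$. For $a>0$ let $O_a$ be the set of all $u\in c^s(\T,\R^N)$ with $\max|u|<a$, and let $J_a$ be the set of $r$-jets $(x,z)$ with $|z_0|<a$. Until Section \ref{sec:conclusion}, $F$ is a continuous local functional on $O_4$, and $0<\delta\le1$.

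\subsection{Regularization by a random Fourier series}

Put $p=r+d+1$ and $a_\nu=c(1+|\nu|)^{-p}$ for $\nu\in\Z^d$, where $c$ is chosen such that $\sum a_\nu=1$. Let $X$ be the Banach space of all $v:\T\to\R^N$ with
\[
\|v\|_X=\sum_\nu|\hat v(\nu)|/a_\nu<\infty.
\]
The inclusions $C^\infty\subset X\subset C^r\subset c^s$ are continuous, and trigonometric polynomials are dense in $X$.

\begin{definition}
A continuous local functional $G$ on $O_3$ is regular if for each $u\in O_3$ the map $v\mapsto G(u+v)$ is of class $C^\infty$ near $0\in X$, and if its derivatives $D^kG(u)$ at $0$ depend continuously on $u\in O_3$, as bounded $k$-linear forms on $X$.
\end{definition}

By \eqref{eq:local}, $D^kG(u)[v_1,\dots,v_k]=0$ if two of the $v_i$ have disjoint supports. We extend these forms complex multilinearly.

Let $t_\nu\in\C^N$, $\nu\in\Z^d$, be independent random vectors with a common smooth radial density supported in the unit ball, and set
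\[
\xi(x)=\sum_\nu a_\nu\operatorname{Re}\big(t_\nu e^{\ii\nu\cdot x}\big).
\]
Then $|\xi|\le1$, the values of $\xi$ lie in a compact subset of $C^r$, and the law of $\xi$ is invariant under the translations $\tau_yu=u(\cdot+y)$.

\begin{lemma}\label{lem:regular}
The functional $G_\delta(u)=\Ex F(u+\delta\xi)$ is regular, and
\[
\|D^kG_\delta(u)\|\le C_k\delta^{-k}\sup_\xi|F(u+\delta\xi)|.
\]
\end{lemma}

\begin{proof}
Continuity and locality are inherited from $F$. Adding a trigonometric polynomial $v$ to $u$ has the same effect as replacing $t_\nu$ by $t_\nu+\hat v(\nu)/(\delta a_\nu)$. Only finitely many variables are shifted, and we can move the shift to their density. For trigonometric polynomials $v_1,\dots,v_k$, the mixed directional derivative of $G_\delta$ is therefore
\[
B_k(u)[v_1,\dots,v_k]=\int F(u+\delta\xi)\,d\gamma_{v_1,\dots,v_k},
\]
where the signed measure $\gamma_{v_1,\dots,v_k}$ is the corresponding derivative of the law of $(t_\nu)_\nu$. A partial derivative of order $k$ of the product density affects at most $k$ factors, so its $L^1$-norm is at most $C_k$. Hence $\gamma_{v_1,\dots,v_k}$ has total variation at most $C_k\delta^{-k}\prod\|v_i\|_X$.

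Thus $B_k(u)$ extends to $X$ with the stated bound. It is norm continuous in $u$, because $\xi$ ranges over a compact set. The identity $B_k(u+v)-B_k(u)=\int_0^1B_{k+1}(u+\tau v)[v,\cdot\,]\,d\tau$ extends from trigonometric polynomials to small $v\in X$, which proves the smoothness.
\end{proof}

Let $y\in\R^d$ be independent of $\xi$, with a smooth density supported in the unit ball. We define
\[
(M_\delta F)(u)=\Ex F(\tau_{\delta y}u+\delta\xi),\qquad F_\delta=M_\delta F.
\]
Translations act continuously and isometrically on $c^s$ and on $X$. Hence $F_\delta(u)=\Ex G_\delta(\tau_{\delta y}u)$ is regular. Since the law of $\xi$ is translation invariant, on $O_2$ we have
\begin{equation}\label{eq:commute}
M_\delta M_{\delta'}F(u)=\Ex F(\tau_{\delta y+\delta'y'}u+\delta\xi+\delta'\xi')=M_{\delta'}M_\delta F(u),
\end{equation}
where $(y',\xi')$ is an independent copy of $(y,\xi)$.

\subsection{The order of the derivatives}

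The exponent $s$ enters through the next proposition.

\begin{proposition}\label{prop:degree}
Let $G$ be regular, $u\in O_3$ and $k\ge2$. Let $\psi_1,\dots,\psi_k\in C^\infty(\T,\R^N)$ be supported in a common coordinate ball, and let $\eta_1,\dots,\eta_k\in\R^d$ have sum $0$. Then
\[
\lambda\mapsto D^kG(u)\big[\psi_1e^{\ii\lambda\eta_1\cdot x},\dots,\psi_ke^{\ii\lambda\eta_k\cdot x}\big]
\]
is a polynomial of degree less than $ks$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} Let $B$ be a bounded $k$-linear form on $X$ that vanishes whenever two arguments have disjoint supports. Let $P_B(\lambda)$ be its value on the functions in the statement. The Schwartz kernel of $B$ is a distribution of finite order on $\T^k$, supported on $\{x_1=\dots=x_k\}$, and the phase $\sum\eta_i\cdot x_i$ vanishes on this set. Each derivative in $\lambda$ multiplies the test function by the phase. So a sufficiently high derivative of $P_B$ is zero, and $P_B$ is a polynomial.

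\medskip\noindent\textbf{Step 2.} For $l\ge1$ and $1\le i\le k$ let $w_{l,i,0}$ and $w_{l,i,1}$ be the real and imaginary parts of
\[
l^{-1/(2k)}\,2^{-ls}\,\psi_i(x)\,e^{\ii2^l\eta_i\cdot x}.
\]
Let $t_{l,i,\iota}$ be independent real random variables with density $q^2$, where $q\in C_c^\infty(-1,1)$, and put
\[
\zeta_J=\sum_{l\ge J}\ \sum_{i,\iota}t_{l,i,\iota}\,w_{l,i,\iota}.
\]
By Lemma \ref{lem:LP}, the series converges in $c^s$, uniformly in the variables $t_{l,i,\iota}$, and $\|\zeta_J\|_s\le CJ^{-1/(2k)}$. In particular $\zeta_J$ ranges over a compact set. For large $J$, the random variable $G(u+\zeta_J)$ is thus defined and bounded. Step 1 applies to $B_J=\Ex D^kG(u+\zeta_J)$, and $B_J\to D^kG(u)$ as $J\to\infty$.

\medskip\noindent\textbf{Step 3.} Fix a large $J$ and $\iota_1,\dots,\iota_k\in\{0,1\}$, and put $\phi=-2q'/q$ on $\{q\ne0\}$. For $l\ge J$, integration by parts in the $k$ distinct variables $t_{l,i,\iota_i}$ gives
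\[
B_J[w_{l,1,\iota_1},\dots,w_{l,k,\iota_k}]=\Ex\big[G(u+\zeta_J)\,\Phi_l\big],\qquad\Phi_l=\prod_{i=1}^k\phi(t_{l,i,\iota_i}).
\]
The variables $\phi(t_{l,i,\iota})$ are independent, with mean $0$ and variance $4\int q'^2$. So the $\Phi_l$ are orthogonal and have the same $L^2$-norm. By Bessel's inequality, the left-hand sides are square summable in $l$. Combining the $2^k$ choices of $\iota_1,\dots,\iota_k$, we obtain
\[
\sum_{l\ge J}\frac1l\,\Big|\frac{P_{B_J}(2^l)}{2^{lks}}\Big|^2<\infty.
\]
As $\sum1/l$ diverges, the polynomial $P_{B_J}$ has degree less than $ks$. The same is true for the pointwise limit as $J\to\infty$.
\end{proof}

Note that a distribution $E$ is $s$-subcritical if and only if
\begin{equation}\label{eq:subcritical}
\partial_{z_{\beta_1}}\cdots\partial_{z_{\beta_j}}E=0\quad\text{whenever all }|\beta_i|>s\text{ and }|\beta_1|+\dots+|\beta_j|\ge(j+1)s.
\end{equation}
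This condition is preserved under convolutions and distributional limits.

\begin{proposition}\label{prop:Adelta}
There is a smooth $s$-subcritical function $A_\delta:J_3\to\R^N$ such that
\begin{equation}\label{eq:Adelta}
DF_\delta(u)[v]=\int_\T\langle A_\delta(j^ru),v\rangle\,dx\quad\text{for all }u\in O_3\cap C^r,\ v\in X.
\end{equation}
On each compact subset of $J_3$ we have $|A_\delta|\le C\delta^{-b}$, where $b=p+d+2$ and $C$ is independent of $\delta$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} Let $u_t$ be a smooth finite-dimensional family of smooth maps in $O_3$, and let $\rho_\delta$ be the density of $\delta y$. For a unit vector $e\in\R^N$ and $e_\nu(x)=e^{\ii\nu\cdot x}e$ we have
\[
DF_\delta(u_t)[e_\nu]=\int_{\R^d}e^{\ii\nu\cdot y}\,\rho_\delta(y)\,DG_\delta(\tau_yu_t)[e_\nu]\,dy.
\]
The map $(t,y)\mapsto DG_\delta(\tau_yu_t)\in X^*$ is smooth. By Lemma \ref{lem:regular}, its derivatives of order $l$ are $O(\delta^{-l-1})$, locally uniformly in $t$. Since $\|e_\nu\|_X\le C(1+|\nu|)^p$, integrating by parts $l$ times in $y$ gives
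\[
|DF_\delta(u_t)[e_\nu]|\le C_l\,\delta^{-l-1}(1+|\nu|)^{p-l}.
\]
The derivatives in $t$ decay rapidly in $\nu$ for the same reason. Hence $DF_\delta(u_t)$ is integration against a function $\mathcal A(u_t)(x)$ that is smooth in $(t,x)$. Taking $l=p+d+1$, we see that it is $O(\delta^{-b})$, locally uniformly in $t$.

\medskip\noindent\textbf{Step 2.} For smooth $u$ and $v$ put $Lv=\partial_\varepsilon|_0\mathcal A(u+\varepsilon v)$. Then $\int\langle Lv,w\rangle=D^2F_\delta(u)[v,w]$, so $L$ is linear and does not increase supports. By Theorem \ref{thm:Peetre}, $L=\sum L_\beta\partial^\beta$. If $\psi_1$ equals a constant vector $e$ near $\supp\psi_0$, then
\[
D^2F_\delta(u)\big[\psi_1e^{\ii\lambda\eta\cdot x},\psi_0e^{-\ii\lambda\eta\cdot x}\big]=\sum_\beta(\ii\lambda\eta)^\beta\int\langle L_\beta e,\psi_0\rangle\,dx.
\]
Proposition \ref{prop:degree} shows that $L$ has order less than $2s<r$. Integrating along segments in $O_3$, we find that $\mathcal A(u)(x)$ only depends on $j^ru(x)$. This defines $A_\delta$.

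Every jet in $J_3$ is attained by a family for which $(t,x)\mapsto j^ru_t(x)$ is a submersion. So Step 1 shows that $A_\delta$ is smooth and satisfies the stated bound. Formula \eqref{eq:Adelta} extends from smooth $u$ to $u\in C^r$ by continuity.

\medskip\noindent\textbf{Step 3.} Let $j\ge1$, let $\psi_i$ equal a constant vector $e_i$ near $\supp\psi_0$ for $1\le i\le j$, and put $\eta_0=-\eta_1-\dots-\eta_j$. Differentiating \eqref{eq:Adelta}, we see that the value of $D^{j+1}F_\delta(u)$ on the functions $\psi_ie^{\ii\lambda\eta_i\cdot x}$, $0\le i\le j$, is
\[
\sum_{\beta_1,\dots,\beta_j}(\ii\lambda\eta_1)^{\beta_1}\cdots(\ii\lambda\eta_j)^{\beta_j}\int\big\langle\partial_{z_{\beta_1}}\cdots\partial_{z_{\beta_j}}A_\delta(j^ru)[e_1,\dots,e_j],\psi_0\big\rangle\,dx.
\]
By Proposition \ref{prop:degree}, this has degree less than $(j+1)s$ in $\lambda$. Since $\eta_1,\dots,\eta_j$, $e_1,\dots,e_j$, $\psi_0$ and $u$ are arbitrary, \eqref{eq:subcritical} follows.
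\end{proof}

\subsection{Removing the regularization}

\begin{proposition}\label{prop:limit}
There are continuous Lagrangian functionals on $O_1$ that converge to $F$ uniformly on compact sets, and whose Euler--Lagrange operators are $s$-subcritical and converge as distributions on $J_1$.
\end{proposition}

\begin{proof}
Consider the convolution operator
\[
(K_\delta A)(x,z)=\Ex A\big(x-\delta y,\ z+\delta\,(\partial^\beta\xi(0))_{|\beta|\le r}\big).
\]
By \eqref{eq:Adelta}, a change of the variable $x$ and the translation invariance of the law of $\xi$, the first variation of $M_\delta F_{\delta'}$ at smooth maps is given by $K_\delta A_{\delta'}$. Hence \eqref{eq:commute} implies
\begin{equation}\label{eq:commuteA}
K_\delta A_{\delta'}=K_{\delta'}A_\delta\quad\text{on }J_2.
\end{equation}
Choose $c_1,\dots,c_{b+1}$ with $\sum c_i=1$ and $\sum c_i\,i^{-l}=0$ for $1\le l\le b$. Put $\widehat K_\delta=\sum c_iK_{\delta/i}$, and define $\widehat M_\delta$ and $\widehat A_\delta$ in the same way. As $\delta\to0$, the functionals $\widehat M_\delta\widehat M_\delta F$ converge to $F$ uniformly on compact subsets of $O_1$. Their first variations are given by the smooth $s$-subcritical functions $E_\delta=\widehat K_\delta\widehat A_\delta$, so they are Lagrangian. By \eqref{eq:commuteA},
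\[
E_\delta-E_{\delta/2}=\big(\widehat K_\delta-\widehat K_{\delta/2}\big)\big(\widehat A_\delta+\widehat A_{\delta/2}\big),
\]
because the two mixed terms cancel.

Let $\psi$ be a test function on $J_1$. By Taylor's formula and the choice of the $c_i$, the adjoint operator satisfies $\widehat K_\delta^*\psi=\psi+O(\delta^{b+1})$ uniformly, with supports in a fixed compact subset of $J_2$. There $\widehat A_\delta=O(\delta^{-b})$. Thus $\langle E_\delta-E_{\delta/2},\psi\rangle=O(\delta)$, and $E_\delta$ converges along $\delta=2^{-l}$.
\end{proof}

\subsection{Conclusion of the proofs}\label{sec:conclusion}

\begin{proof}[Proof of Theorem \ref{main:structure}]
\textbf{Step 1.} Fix a point of $Y$ over $x_0\in M$ and a smooth section $u_*$ of $Y$ through it. Identify a neighborhood $B$ of $x_0$ with a ball in $\T$. Choose a trivialization over $B$ in which $u_*(x)+z\in Y$ for $x\in B$ and $|z|<4$. Let $\chi\in C_c^\infty(B)$, $0\le\chi\le1$, equal $1$ on a smaller ball $B'\ni x_0$. Then $\widetilde F(u)=F(u_*+\chi u)$ is continuous and local on $O_4$. Let $\widetilde E$ be the $s$-subcritical limit distribution that Proposition \ref{prop:limit} provides for $\widetilde F$. After adding the jet of $u_*$, it gives a distribution on the set $\Omega\subset J^rY$ of jets with $x\in B'$ and $|z_0-u_*(x)|<1$.

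Consider a variation lying in $\Omega$ and a test function $\rho$. Choose a test function $0\le\varphi\le1$ on $T\times M$ that equals $1$ near $Z\cap(\supp\rho\times M)$ and is supported where $j^ru_t(x)\in\Omega$. Put $\tilde u_t^\varepsilon=\varphi\,(u_t^\varepsilon-u_*)$, which lies in $O_1$ for small $\varepsilon$. By locality,
\[
F(u_t^\varepsilon)-F(u_t)=\widetilde F(\tilde u_t^\varepsilon)-\widetilde F(\tilde u_t)\quad\text{for }t\in\supp\rho.
\]
The Lagrangian approximations of $\widetilde F$ satisfy \eqref{eq:EL} for $\tilde u_t^\varepsilon$. After integration in $\varepsilon$, this identity passes to the limit. So \eqref{eq:EL} holds for $F$ and the variations lying in $\Omega$. The first part of the theorem now follows from Lemma \ref{lem:sheaf}.

\medskip\noindent\textbf{Step 2.} Let $F$ be Lagrangian with Euler--Lagrange operator $E$. If $F$ extends continuously, the extension is local. Taking $r$ at least the order of $E$, uniqueness shows that $E$ is $s$-subcritical.

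Conversely, let $E$ be $s$-subcritical, and let $e<s$ be the largest excess of its monomials. Let $u$ range over a small neighborhood of a given element of $c^s(Y)$. For large $l$, the $m$-jets of the sections $S_{l-1}u+\tau\Delta_lu$, $0\le\tau\le1$, stay in a fixed compact subset of $J^mY$. By Lemma \ref{lem:LP},
\[
|F(S_lu)-F(S_{l-1}u)|=\Big|\int_0^1\!\!\int_M\langle E(j^r(S_{l-1}u+\tau\Delta_lu)),\Delta_lu\rangle\,d\tau\Big|\le C\,2^{le}\,2^{-ls}.
\]
So the continuous maps $F\circ S_l$ converge locally uniformly, and their limit extends $F$.

\medskip\noindent\textbf{Step 3.} Let $Y=V$. Lift finitely many vector fields that span $TM$ to $V$ by means of a linear connection, and let $g_t$ be the composition of their flows. For $w\in H$ put $h_{t,w}u=g_tu+w$. For each $z\in J^rV$, the prolonged map $(t,w)\mapsto h_{t,w}(z)$ is a submersion when $t$ lies in a fixed neighborhood of $0$. For a test function $\rho$ supported near $0$, the functional
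\[
F_\rho(u)=\int\rho(t,w)F(h_{t,w}u)\,dt\,dw
\]
is continuous and local, with Euler--Lagrange distribution $\int\rho\,h_{t,w}^*E(F)\,dt\,dw$. By Lemmas \ref{lem:average} and \ref{lem:sheaf}, $F_\rho$ is Lagrangian. The map $(t,w,u)\mapsto h_{t,w}u$ is continuous on $c^s(V)$. Hence $F_\rho\to F$ uniformly on compact sets as $\rho$ runs through an approximate identity.
\end{proof}

\begin{lemma}\label{lem:smooth}
Let $E$ be $s$-subcritical near $z\in J^rY$. Suppose that $h_t^*E=E$ for a smooth family of local bundle automorphisms with $h_0=\mathrm{id}$, and that the projection of $t\mapsto h_t(z)$ to $J^mY$ is a submersion at $0$. Then $E$ is smooth near $z$.
\end{lemma}

\begin{proof}
In local coordinates, let $\Theta_w$ be the translation by $w$ in the variables $z_\beta$, $|\beta|>s$. Since $E$ is a polynomial in these variables, $E=\int\omega(w)\Theta_w^*E\,dw$ for every test function $\omega$ with integral $1$ and sufficiently many vanishing moments. If also $\int\rho=1$, then
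\[
E=\iint\rho(t)\,\omega(w)\,(h_t\circ\Theta_w)^*E\,dt\,dw.
\]
For $z'$ near $z$ and small $(t,w)$, the map $(t,w)\mapsto h_t(\Theta_wz')$ is a submersion. Take $\rho$ and $\omega$ with small supports and apply Lemma \ref{lem:average}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:invariant}]
By uniqueness, $E(F)$ is invariant under the prolonged flows. We apply Lemma \ref{lem:smooth} to compositions of these flows and find that $E(F)$ is smooth. So $F$ is Lagrangian.

The orbits of the flows in $J^mY$ are open, so they are the finitely many connected components of $J^mY$. By invariance, $E(F)$ is determined by its restrictions to one fiber of $J^rY\to J^mY$ in each component. These restrictions are polynomials of bounded degree, and $E(F)$ determines $F$ up to a constant.
\end{proof}

For scalar functions we need the following consequence of the classical Helmholtz conditions, compare \cite{AD}. A function on symmetric matrices is \emph{rank-one affine} if it is affine along all lines with direction $\eta\otimes\eta$.

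\begin{lemma}\label{lem:scalar}
Let $V=M\times\R$, $s<2$, and let $F$ be continuous and local. Then $E(F)$ only depends on $2$-jets. If it is smooth, it is rank-one affine in the second derivatives.

A rank-one affine polynomial on symmetric $d\times d$ matrices has degree at most $d$. If it is $\SO(d)$-invariant, it is a linear combination of $\sigma_0,\dots,\sigma_d$.
\end{lemma}

\begin{proof}
Let $E$ be smooth. By subcriticality it has order at most $3$. Its linearization represents the second variation, so it is a formally self-adjoint scalar operator and has no third order part. Thus $E$ has order at most $2$. This passes to general $E(F)$, which is locally a limit of such operators by Proposition \ref{prop:limit}.

Write the linearization as $E^{ab}\partial_a\partial_b+E^a\partial_a+E^0$. Self-adjointness means $E^a(j^2u)=\partial_b[E^{ab}(j^2u)]$. The terms containing third derivatives give $E^{ab,ce}\,\partial_{bce}u=0$, where $E^{ab,ce}$ is the second derivative of $E$ with respect to the Hessian. Take $\partial_{bce}u=\eta_b\eta_c\eta_e$ and contract with $\eta_a$.

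On the matrices that are diagonal in a given orthonormal basis, a rank-one affine polynomial is affine in each entry. If it is $\SO(d)$-invariant, it is also symmetric in the entries. This proves the last claims.
\end{proof}

\section{Characterization of dually translation invariant valuations}

Let $k=j+1\ge1$. For a distributional section $R$ of $\Sym^j(\Sym^2T\sph)$ put
\[
B_R(f_0,\dots,f_j)=\langle R,\,f_0\,Q_{f_1}\otimes\dots\otimes Q_{f_j}\rangle,\qquad f_i\in C^\infty(\sph).
\]
Recall that $Q_f=0$ for linear $f$, and that $\nabla Q_f$ is totally symmetric. At any point, $(Q_f,\nabla Q_f)$ can take every value in $\Sym^2\oplus\Sym^3$. So these pairs generate the smooth sections of this bundle as a module over $C^\infty(\sph)$. In particular $B_R$ determines $R$.

\begin{lemma}\label{lem:balanced}
For $j\ge1$, the form $B_R$ is symmetric if and only if $R$ is balanced.
\end{lemma}

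\begin{proof}
Only the symmetry in $f_0$ and $f_1$ is in question. Let $P=R[\,\cdot\,,Q_{f_2},\dots,Q_{f_j}]$. Then
\[
B_R(f_0,f_1,\dots)-B_R(f_1,f_0,\dots)=-\langle\Div P,\,f_0\,df_1-f_1\,df_0\rangle.
\]
For $f_0=g$ and $f_1=gh$, the one-form on the right is $g^2dh$, and such forms span all smooth one-forms. So $B_R$ is symmetric if and only if $\Div P=0$ for all $f_2,\dots,f_j$. By Leibniz' rule, $\Div P$ is the sum of $(\Div R)[Q_{f_2},\dots,Q_{f_j}]$ and of terms in which one $\nabla Q_{f_i}$ is contracted with one index of the first pair and both indices of the $i$th pair. This expression is $C^\infty$-multilinear in the pairs $(Q_{f_i},\nabla Q_{f_i})$, so we may replace them by arbitrary sections of $\Sym^2\oplus\Sym^3$. It vanishes identically exactly when $R$ is balanced.
\end{proof}

\begin{proposition}\label{prop:Besov}
Let $s<2$, let $R$ be balanced, and assume $\theta=s-j(2-s)>0$. Then $B_R$ is bounded with respect to $\|\cdot\|_s$ if and only if $R\in B^{-\theta}_{1,1}$.
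\end{proposition}

\begin{proof}
Let $R\in B^{-\theta}_{1,1}$ and $\mu(f)=B_R(f,\dots,f)$. By symmetry,
\[
\mu(S_Jf)=k\sum_{l=0}^J\langle R,g_l\rangle,\qquad g_l=\Delta_lf\int_0^1\big(Q_{S_{l-1}f+\tau\Delta_lf}\big)^{\otimes j}\,d\tau.
\]
The first part of Lemma \ref{lem:LP} gives $\|g_l\|_{C^i}\le C_i2^{l(i-\theta)}\|f\|_s^k$, and the second gives $\|\sum_{l\le J}g_l\|_\theta\le C\|f\|_s^k$. Hence $|\mu(f)|\le C\|f\|_s^k$ for smooth $f$, and $B_R$ is bounded by polarization.

Conversely, let $B_R$ be bounded. For $j=0$ there is nothing to prove, so let $j\ge1$. We must show $|\langle R,g\rangle|\le C$ for smooth sections $g$ of $(\Sym^2T^*\sph)^{\otimes j}$ with $\|g\|_\theta\le1$. We may assume that $g$ is supported in a fixed compact subset of an open hemisphere. There we replace a function $f$ by the restriction $u$ of its $1$-homogeneous extension to the affine tangent plane at the pole. Up to a fixed smooth bundle isomorphism, this turns $Q_f$ into the Euclidean Hessian $D^2u$. So we may work in $\R^{n-1}$ with the form $\langle R,u_0\,D^2u_1\otimes\dots\otimes D^2u_j\rangle$.

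Write $g=\sum_lg_l$, where $g_l$ is $\Delta_lg$ times a fixed cutoff function. Then $\|g_l\|_{C^i}\le C_i2^{l(i-\theta)}$. Fix a basis $(P_\alpha)$ of the symmetric matrices and write $g_l=\sum g_l^{\alpha_1\dots\alpha_j}P_{\alpha_1}\otimes\dots\otimes P_{\alpha_j}$. Let $(\chi_a)$ be a finite periodic partition of unity on $\R^{n-1}$, with supports so small that there are smooth periodic functions $q_{a,\alpha}$ with $D^2q_{a,\alpha}=P_\alpha$ on $\supp\chi_a$. Let $\chi$ be a fixed cutoff function that equals $1$ near the supports of all $g_l$. For given $a,\alpha_1,\dots,\alpha_j$ set
\[
u_{0,l}=2^{-lj(2-s)}\chi_a(2^lx)\,g_l^{\alpha_1\dots\alpha_j},\qquad u_{i,l}=2^{-ls}\chi(x)\,q_{a,\alpha_i}(2^lx)\quad(1\le i\le j).
\]
Summing $u_{0,l}\,D^2u_{1,l}\otimes\dots\otimes D^2u_{j,l}$ over the finitely many choices of $a,\alpha_1,\dots,\alpha_j$ gives $g_l$. Moreover $\|u_{i,l}\|_{C^h}\le C_h2^{l(h-s)}$ for $0\le i\le j$ and all $h\ge0$.

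Let $\epsilon_{i,l}$, $1\le i\le j$, be independent random signs, and put $\epsilon_{0,l}=\epsilon_{1,l}\cdots\epsilon_{j,l}$. Then
\[
\sum_{l\le J}B_R(u_{0,l},\dots,u_{j,l})=\Ex\,B_R\Big(\sum_{l\le J}\epsilon_{0,l}u_{0,l},\dots,\sum_{l\le J}\epsilon_{j,l}u_{j,l}\Big).
\]
By Lemma \ref{lem:LP}, the right-hand side is bounded independently of $J$ and $g$. Letting $J\to\infty$ gives $|\langle R,g\rangle|\le C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:sphere}]
Let $\mu\in\Val(c^s(\sph))$. It is local by Lemma \ref{lem:valuation}, and by Lemma \ref{lem:scalar} its Euler--Lagrange distribution $E$ lives on the space of $2$-jets. We use $(x,f,\nabla f,Q_f)$ as coordinates on this space. Adding linear functions fixes $(x,Q_f)$ and is transitive in $(f,\nabla f)$, so $E$ does not depend on $(f,\nabla f)$. By subcriticality,
\[
E=\sum_{j(2-s)<s}R_j[Q_f,\dots,Q_f]
\]
with distributional tensors $R_j$. Both sides of \eqref{eq:integrated} are now integrals of $\rho$ against continuous functions of $w$. Hence for smooth $f$ and $v$,
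\[
\mu(f+v)-\mu(f)=\sum_j\int_0^1\big\langle R_j,\,v\,Q_{f+\tau v}^{\otimes j}\big\rangle\,d\tau.
\]
So $\mu$ is a polynomial on $C^\infty(\sph)$. Its component of degree $k=j+1$ has the form \eqref{eq:muR} with $R=R_j/k$, and $j(2-s)<s$ is equivalent to $k<2/(2-s)$. Each component is a linear combination of the maps $f\mapsto\mu(tf)$, so it belongs to $\Val_k(c^s(\sph))$.

The form $j!\,B_{R_j}$ is the $k$th derivative of $\mu$ at $0$, so it is symmetric. It is bounded, because the $k$th component is continuous. By Lemma \ref{lem:balanced}, or by dual translation invariance if $j=0$, the tensor $R_j$ is balanced. By Proposition \ref{prop:Besov} it lies in $B^{-\theta}_{1,1}$. The algebraic condition on a balanced tensor makes $Q\mapsto R[Q,\dots,Q]$ rank-one affine, so $R_j=0$ for $j>n-1$ by Lemma \ref{lem:scalar}.

Conversely, for a balanced $R\in B^{-\theta}_{1,1}$, formula \eqref{eq:muR} extends continuously to $c^s(\sph)$ by Proposition \ref{prop:Besov}. The extension is local, hence a valuation. It is dually translation invariant, because the symmetric form $B_R$ vanishes if one argument is linear.

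Finally, $\mu$ is $\SO(n)$-invariant if and only if $R$ is. An invariant $R$ is smooth, and by Lemma \ref{lem:scalar} it is a multiple of the polarization of $\sigma_{k-1}$. This tensor is parallel. It satisfies the algebraic condition because $\sigma_{k-1}$ is rank-one affine, so it is balanced, and it is non-zero for $k\le n$.
\end{proof}

\section{Characterization of invariant valuations on domains}\label{sec:domains}

\subsection{Preliminary considerations}

Let $1<s<2$. For $A\in\D$ let $\varepsilon_A$ be the minimum of $1$ and the normal injectivity radius of $\partial A$. For $u\in c^s(\partial A)$ with $|u|<\varepsilon_A$, let $A_u$ be the domain obtained by moving $\partial A$ the distance $u$ along the outer normal. We define $\D^s$ as the set of all $A_u$, and call $\mu$ \emph{continuous} if all maps $F_A(u)=\mu(A_u)$ are continuous. The transition maps between these charts are continuous, because composition and inversion of $c^s$-diffeomorphisms are continuous for $s>1$. A functional on $\D$ thus extends continuously to $\D^s$ if it does so in each chart.

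The Euler characteristic $\chi$ and the $W_j$ are valuations on $\D$. For the boundary integrals, note that if $A,B,A\cup B,A\cap B\in\D$, then $A$ and $B$ have the same outer normal at each common boundary point. Near such a point they are subgraphs of smooth functions $f,h$ with $f\vee h$ and $f\wedge h$ smooth, and the $2$-jets of the latter two are a permutation of those of $f$ and $h$. By Reilly's formula \cite{Reilly}, a deformation with normal velocity $v$ changes $\int_{\partial A}\sigma_j$ at the rate $\int_{\partial A}[(j+1)\sigma_{j+1}-\kappa(n-j)\sigma_{j-1}]v$. Hence
\begin{equation}\label{eq:Reilly}
\frac d{d\varepsilon}\Big|_0W_j(A^\varepsilon)=\int_{\partial A}\sigma_j(\mathrm{II})\,v,\qquad0\le j\le n-1.
\end{equation}

\begin{lemma}\label{lem:excision}
Let $\mu$ be a valuation on $\D$, and let $Z$ be a compact subset of an open set $O\subset\M$. Let $A,B,A',B'\in\D$ satisfy $A=A'$ and $B=B'$ inside $O$, as well as $A=B$ and $A'=B'$ outside $Z$. Then $\mu(B)-\mu(A)=\mu(B')-\mu(A')$.
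\end{lemma}

\begin{proof}
Write $A=\{f\le0\}$, where $0$ is a regular value of $f$. For smooth $h\ge0$, the set $\{f+\lambda h\le0\}$ belongs to $\D$ for almost every $\lambda>0$. This follows from Sard's theorem for $-f/h$ on $\{h>0\}$, together with $dh=0$ on $\{h=0\}$.

First assume $A\subset B$, so that $A'\subset B'$. Take $h=0$ near $Z$, $h>0$ outside $O$, and $\lambda$ large. This gives $C\in\D$ with $C\subset A\cap O$ and $C=A$ near $Z$. The set $D=C\cup(B\cap Z)$ agrees with $B$ near $Z$ and with $C$ outside $Z$, so $D\in\D$. We have $A\cup D=B$ and $A\cap D=C$, and likewise for $A'$ and $B'$. So both differences equal $\mu(D)-\mu(C)$.

In general, take $h$ compactly supported in $O$ and positive on $Z$, and $\lambda$ large. This gives a domain contained in $A\cap B$ that agrees with $A$ and $B$ outside $\supp h$. Make the same modification of $A'$, and apply the first case twice.
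\end{proof}

\begin{lemma}\label{lem:Euler}
A valuation $\mu$ on $\D$ with $\mu(\emptyset)=0$ that is constant along smooth isotopies is a multiple of $\chi$.
\end{lemma}

\begin{proof}
Write $A=\{f\le0\}$, where $0$ is a regular value and $f$ is a Morse function on $A$ with distinct critical values. The function $t\mapsto\mu(\{f\le t\})$ is constant between critical values. Let $x$ be a critical point with value $c$, and let $0\le\varphi\le1$ be a test function with small support that equals $1$ near $x$. For small $\varepsilon$, the domains $\{f\le c\pm\varepsilon\}$ are isotopic to $\{f\le c\pm\varepsilon\varphi\}$, by linear interpolation. So the jump at $c$ is
\[
\mu(\{f\le c+\varepsilon\varphi\})-\mu(\{f\le c-\varepsilon\varphi\}).
\]
Consider a second function $f'$ with a critical point $x'$ of the same index and value $c'$. By the Morse lemma, whose charts may be chosen positively oriented, and an ambient isotopy, we can assume $x'=x$ and $f'-c'=f-c$ near $x$. Lemma \ref{lem:excision} shows that the two jumps agree. So the jump is a number $c_i$ that only depends on the index $i$.

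For $0\le i<n$ one can insert a pair of critical points of indices $i$ and $i+1$ without changing $A$, see \cite[Lemma 8.2]{Milnor}. Hence $c_i+c_{i+1}=0$, and $\mu(A)=c_0\chi(A)$.
\end{proof}

\subsection{Proof of Theorem \ref{main:domains}}

Let $\mu$ be a continuous invariant valuation on $\D^s$.

\medskip\noindent\textbf{Step 1.} By Lemma \ref{lem:excision}, each $F_A$ is local, so Theorem \ref{main:structure} applies to it. Let $\mathcal J$ be the manifold of $r$-jets of cooriented hypersurfaces in $\M$. It is covered by the open sets $\mathcal J_A$ of jets of normal graphs over $\partial A$. On such a graph, the normal velocity times the area element is $\dot u$ times a positive density that depends smoothly on $j^1u$. Dividing $E(F_A)$ by this density, we get an $s$-subcritical scalar distribution $e_A$ on $\mathcal J_A$, and \eqref{eq:EL} becomes
\[
\frac d{d\varepsilon}\Big|_0\int_T\rho(t)\,\mu(A_t^\varepsilon)\,dt=\int_T\rho(t)\int_{\partial A_t}e_A(j^r\partial A_t)\,v_t\,dt.
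\]
Here $v_t$ is the normal velocity. Neither this formula nor the submersion condition refers to the parametrization of $\partial A_t$.

Consider a jet in $\mathcal J_A\cap\mathcal J_{A'}$, based at $x\in\M$. Take a family $A_t$ of graphs over $\partial A$ that attains this jet at $t_0$ and satisfies the submersion condition. For $t$ near $t_0$ there is a family $A_t'$ of graphs over $\partial A'$ that agrees with $A_t$ in a fixed neighborhood of $x$. A variation of the first family supported near $(t_0,x)$ induces one of the second. By Lemma \ref{lem:excision}, both change $\mu$ by the same amount. By Lemma \ref{lem:sheaf}, $e_A=e_{A'}$ near the given jet. So the $e_A$ define a distribution $e$ on $\mathcal J$, which is invariant by uniqueness.

\medskip\noindent\textbf{Step 2.} The orientation preserving isometries are transitive on $1$-jets of cooriented hypersurfaces. So $e$ is smooth by Lemma \ref{lem:smooth}. By Lemma \ref{lem:scalar}, it is a function of the $2$-jet. Over the $1$-jet $u=0$, $\nabla u=0$ of a chart, $\mathrm{II}$ differs from $-\nabla^2u$ by a fixed matrix. Thus $e$ is a rank-one affine, $\SO(n-1)$-invariant polynomial in $\mathrm{II}$, and its degree $j$ satisfies $j(2-s)<s$. By Lemma \ref{lem:scalar},
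\[
e=\sum_{0\le j\le n-1,\ s>\frac{2j}{j+1}}c_j\,\sigma_j(\mathrm{II}).
\]
By \eqref{eq:Reilly}, the valuation $\mu-\sum c_jW_j$ on $\D$ has vanishing first variation. By Lemma \ref{lem:Euler} it is a multiple of $\chi$.

\medskip\noindent\textbf{Step 3.} In every chart, $\sigma_j(\mathrm{II})$ is a polynomial of degree $j$ in $\nabla^2u$ whose coefficients depend smoothly on $j^1u$. By Theorem \ref{main:structure}, $W_j$ extends continuously to $\D^s$ if $s>2j/(j+1)$. So does $\chi$, which is constant in each chart. As $\D$ is dense, the representation found in Step 2 holds on $\D^s$, and the extensions are invariant. They are linearly independent by \eqref{eq:Reilly}.\qed

\section{Characterization of invariant functionals of metrics}

We use the classical fact that for $2j<d$ the Euler--Lagrange operator of $\mathcal L_j$ is the volume density times a non-zero homogeneous polynomial of degree $j$ in the curvature tensor, the $j$th Lovelock tensor \cite{Lovelock}. Step 2 below is a form of Lovelock's uniqueness theorem, compare \cite{NN}. We include it because we only have invariance under flows.

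\begin{proof}[Proof of Theorem \ref{main:metrics}]
The space $\mathcal M$ is covered by sets $c^s(Y)$, where $Y\subset\Sym^2T^*M$ has convex fibers consisting of non-degenerate forms. The $j$th Lovelock tensor has degree exactly $j$ in the second derivatives of $g$. So a combination of Lovelock tensors is $s$-subcritical if and only if $j(2-s)<s$ for all $j$ that occur. By Theorem \ref{main:structure}, the functionals in the statement extend continuously, and they are clearly local and invariant.

Conversely, let $F$ be continuous, local and invariant. It suffices to show that on each $c^s(Y)$ the distribution $E=E(F)$ is a combination of Lovelock tensors. Indeed, the coefficients and the additive constant then agree on overlaps, and $\mathcal M$ is connected.

\medskip\noindent\textbf{Step 1.} The natural lifts of vector fields on $M$ span the tangent spaces of $J^1Y$. This is because the $1$-jet at $x$ of the Lie derivative of $g$ along a field vanishing at $x$ can be prescribed freely. By Theorem \ref{main:invariant}, $E$ is smooth. Since $s<2$, it has order at most $3$ and is affine in the third derivatives. If $s<3/2$, it has order at most $2$.

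Fix $x_0\in M$, a form $g_0\in Y$ over $x_0$, and coordinates centered at $x_0$ in which $g_0$ is diagonal with entries $\pm1$. We regard $g_0$ as a flat metric near $x_0$. The fiber of $J^rY$ over $j^1g_0(x_0)$ is preserved by the flows of vector fields of order $O(|x|^3)$ and of the linear fields in $\mathfrak{so}(g_0)$. The former bring every jet in this fiber into normal coordinates, where the second and third derivatives of the metric are linear in $\Rm$ and $\nabla\Rm$, respectively. On this fiber we therefore have $E=P(\Rm,\nabla\Rm)\,d\vol$, with an $\mathfrak{so}(g_0)$-equivariant polynomial $P$ that is affine in $\nabla\Rm$.

The complexification of $P$ is $\SO(d,\C)$-equivariant. If $d$ is even, this group contains $-\mathrm{Id}$, which changes the sign of $\nabla\Rm$ and fixes both $\Rm$ and the values of $P$. So under our assumptions $P$ does not depend on $\nabla\Rm$. The operator $g\mapsto P(\Rm_g)\,d\vol_g$, computed in orthonormal frames close to the coordinate frame, is locally invariant under all flows. Hence it agrees with $E$ on the neighboring fibers as well.

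\medskip\noindent\textbf{Step 2.} We show that the lowest non-zero homogeneous component $P_j$ of $P$ satisfies $2j<d$ and is a multiple of the $j$th Lovelock tensor. This is clear for $j=0$, since an invariant symmetric $2$-tensor is a multiple of the metric. Let $j\ge1$, regard $P_j$ as a symmetric multilinear map, and let $\Rm'$ be the linearization of the curvature at $g_0$. For perturbations $h_i$ supported near $x_0$, the $(j+1)$st derivative of $F$ at a smooth metric equal to $g_0$ near $x_0$ is
\[
j!\int\big\langle P_j(\Rm'h_1,\dots,\Rm'h_j),h_0\big\rangle\,dx.
\]
This is symmetric in $h_0,\dots,h_j$, and $\Rm'$ annihilates Lie derivatives of $g_0$. So it vanishes if $h_0$ is such a Lie derivative. In other words, $P_j(\Rm'h_1,\dots,\Rm'h_j)$ is divergence free.

Take $h_i=e^{\eta_i\cdot x}\,a_i\otimes a_i$ near $x_0$, with covectors $a_i,\eta_i$. Then $\Rm'h_i$ is a fixed non-zero multiple of $e^{\eta_i\cdot x}(a_i\wedge\eta_i)^{\otimes2}$. Put
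\[
\Pi=P_j\big((a_1\wedge\eta_1)^{\otimes2},\dots,(a_j\wedge\eta_j)^{\otimes2}\big),\qquad S(a_0,\dots,a_j,\eta_1,\dots,\eta_j)=\Pi(a_0,a_0).
\]
The polynomial $S$ is quadratic in each of its $2j+1$ arguments. It determines $P_j$, because the tensors $(a\wedge\eta)^{\otimes2}$ span the algebraic curvature tensors.

The divergence condition reads $\sum_i\Pi(\eta_i,a_0)=0$. Only the $i$th summand is cubic in $\eta_i$, so each summand vanishes. Thus $S$ is unchanged under $a_0\mapsto a_0+t\eta_i$. For the group $\SL(2)$ acting on the pair $(a_0,\eta_i)$, this makes $S$ a highest weight vector of weight $0$, hence an invariant. By construction $S$ is also invariant under $\SL(2)$ acting on $(a_i,\eta_i)$. These subgroups generate $\SL(2j+1)$, acting on all the arguments.

It follows that $S$ vanishes on linearly dependent arguments, so $2j+1\le d$. Restrict the complexification of $S$ to a real form of $\C^d$ on which $g_0$ is positive definite. There the quotient of $S$ by the Gram determinant is an $\SO(d)$-invariant function on the Grassmannian of $(2j+1)$-planes, hence constant. So $P_j$ is unique up to a factor. The same argument applies to the $j$th Lovelock tensor, which proves the claim.

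\medskip\noindent\textbf{Step 3.} Subtract the corresponding multiple of $\mathcal L_j$ and repeat Step 2, which only involves smooth metrics. After finitely many steps, $E$ agrees with a combination of Lovelock tensors on the fiber over $j^1g_0(x_0)$. Both operators are invariant and $J^1Y$ is connected, so they agree everywhere.
\end{proof}

\begin{remark}\label{rem:CS}
On an oriented Riemannian $3$-manifold, the Chern--Simons integral of the Levi-Civita connection in a fixed global frame is a Lagrangian functional. Its Euler--Lagrange operator is a non-zero multiple of the Cotton tensor, which is divergence free and affine in the second and third derivatives of $g$. So this functional is invariant under flows, and by Theorem \ref{main:structure} it extends continuously to $c^s$ exactly for $s>3/2$. For odd $d$ and $3/2<s<2$, the invariant functionals are still Lagrangian and form a finite-dimensional space by Theorem \ref{main:invariant}, but we do not determine a basis.
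\end{remark}

\end{document}
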